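\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumberedcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ind}{\Cat_\omega^{\mathrm{ind}}}
\newcommand{\Coind}{\Cat_\omega^{\mathrm{coind}}}
\newcommand{\Loc}{\Cat_\omega^{\mathrm{loc}}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
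\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{A universal property for coinductive $(\infty,\infty)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that contracting the coherent walking $\omega$-equivalence produces the terminal solution of the equation $\cV\simeq\Cat(\cV)$, and we deduce a unicity theorem for $(\infty,\infty)$-categories. We also show that enrichment does not commute with the limit of the localization tower, which had been put forward for this role, and that the equation has a proper class of presentable solutions.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{$(\infty,n+1)$-category} is an $\infty$-category enriched in $(\infty,n)$-categories. Starting from spaces, this recursion defines the $\infty$-category $\Cat_n$ of $(\infty,n)$-categories for each finite $n$, and $\Cat_n$ is characterized axiomatically in \cite{BSP}. For $n=\infty$ the recursion turns into an equation. A theory $\cV$ of $(\infty,\infty)$-categories should be a \emph{fixed point of enrichment}, that is, it should come with an equivalence $\cV\simeq\Cat(\cV)$ to the $\infty$-category of $\cV$-enriched $\infty$-categories. One would like to know how many solutions there are, and which properties single one out.

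For strict enrichment there is a well known answer: strict $\omega$-categories form the terminal coalgebra, by an observation of Simpson developed in \cite{ChengLeinster}. In the weak setting one must also decide which cells are invertible. Following a discussion by Rezk and Schommer-Pries, Henry and Loubaton \cite[\S1.2]{HL} distinguish three candidates:
\begin{itemize}[leftmargin=*]
\item The limit $\Ind$ of the $\Cat_n$ along the functors that discard non-invertible top cells.
\item The limit $\Loc$ of the $\Cat_n$ along the functors that invert the top cells.
\item The subcategory $\Coind\subseteq\Ind$ in which a cell is invertible as soon as it has an infinite tower of inverses and witnesses.
\end{itemize}
They suggest, on the evidence of the strict case, that the first and the third are the ones that matter. Ozornova, Rovelli and Walde \cite{ORW} have since shown that $\Loc$ is a reflective localization of $\Ind$, and have studied $\Coind$ as an intermediate localization; see also \cite{GepnerHeine}.

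The closest earlier work on the equation itself is Goldthorpe's \cite{Gol}. It shows that $\Ind$ is the initial presentable fixed point. It also asserts that $\Loc$, which is the theory called coinductive there, is the terminal coalgebra. We will see that the second assertion has to be corrected, because the canonical functor $\Cat(\Loc)\to\Loc$ is not an equivalence. This leaves the problem of whether a terminal solution exists and what it is. To our knowledge, no characterization of $\Coind$ in terms of enrichment was known either.

Our tool is the idea of Hadzihasanovic, Loubaton, Ozornova and Rovelli \cite{HLOR}, who prove that a strict $\omega$-category from \cite{OR} is a coherent walking $\omega$-equivalence. One adjoins to an arrow a left inverse and a separate right inverse, and repeats this on the two witnesses after suspending. Each step is a contractible choice once the cells involved are invertible, and invertibility is checked at the end by coinduction. This recipe makes sense in any presentable fixed point and gives an object $E$ there, and $\Coind$ is obtained from $\Ind$ by contracting $E$ in all dimensions. We build functors into $\Coind$ in the same two steps, a sequential colimit followed by coinduction. The outcome is Theorem~\ref{thm:terminal}.

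\begin{unnumberedtheorem}
The $\infty$-category $\Coind$ is the terminal coalgebra for enrichment. This holds among locally small symmetric monoidal $\infty$-categories, with either lax or strong functors, and among presentably symmetric monoidal $\infty$-categories.
\end{unnumberedtheorem}

As a consequence, the statement proved in \cite{HLOR} for strict $\omega$-categories can serve as an axiom for weak ones (Theorem~\ref{thm:unicity}).

\begin{unnumberedcorollary}
Every presentable fixed point of enrichment has $\Coind$ as a reflective localization. Up to a contractible space of equivalences, $\Coind$ is the only presentable fixed point in which cells detect equivalences and the walking $\omega$-equivalence is contractible.
\end{unnumberedcorollary}

Finally, Theorems~\ref{thm:loc}, \ref{thm:noconv} and~\ref{thm:many} show that the terminal solution cannot be reached by the usual iteration, and that unicity fails badly without the contractibility axiom.

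\begin{unnumberedtheorem}
The canonical functor $\Cat(\Loc)\to\Loc$ is not conservative, and the terminal sequence of enrichment converges at no small ordinal. Between $\Coind$ and $\Ind$ there is a proper class of pairwise inequivalent, cartesian closed, presentable fixed points.
\end{unnumberedtheorem}

Section~\ref{sec:model} transports the arguments of \cite{HLOR} to an arbitrary fixed point. For $\Ind$ this material overlaps with \cite[\S5]{ORW}, where $E$ appears as Construction~5.35, and we claim no novelty for it. The new results are proved in Sections~\ref{sec:universal} and~\ref{sec:others}.

\section{The model for the terminal fixed point}\label{sec:model}

\subsection{Enriched $\infty$-categories}

By a \emph{monoidal category} we always mean a locally small symmetric monoidal $\infty$-category, with unit $\one$. \emph{Lax} and \emph{strong functors} are lax and strong symmetric monoidal functors. We call a monoidal category \emph{presentable} if it is presentable and its tensor product preserves colimits in each variable.

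We use the theory of enrichment of \cite{GH}. A \emph{$\cV$-precategory} $C$, called a categorical algebra there, has a small space of objects, hom-objects $C(x,y)\in\cV$, and a coherent composition. A \emph{morphism} $x\to y$ is a map $\one\to C(x,y)$. It is invertible if and only if composition with it gives equivalences $C(z,x)\to C(z,y)$ for all $z$. A \emph{$\cV$-category} is a precategory that is complete, meaning that paths in its space of objects are identified with invertible morphisms. A lax functor $F$ sends a precategory $C$ to a precategory $F_*C$ with the same objects and with hom-objects $FC(x,y)$.

We need the following facts from \cite[\S4.3, \S5.6, \S5.7]{GH}.
\begin{enumerate}[label=(E\arabic*), leftmargin=*]
\item\label{E1} The $\infty$-category $\Cat(\cV)$ of $\cV$-categories is the reflective localization of the precategories at the fully faithful and essentially surjective functors. The completion map $C\to\widehat C$ is such a functor.
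\item\label{E2} $\Cat(\cV)$ is monoidal. Its tensor product is the completion of the precategory $C\boxtimes D$ whose objects are pairs and whose hom-objects are tensor products. Its unit is the completion of the precategory with one object and hom-object $\one$.
\item\label{E3} $\Cat(-)$ is an endofunctor of monoidal categories and lax functors, with $\Cat(F)(C)=\widehat{F_*C}$, and it preserves strong functors. It also acts on monoidal transformations: $\Cat(\eta)_C$ is the completion of the functor that is the identity on objects and is given by $\eta$ on hom-objects.
\item\label{E4} If $\cV$ is presentable then so is $\Cat(\cV)$. Let $F$ be a strong functor between presentable monoidal categories with a right adjoint $R$, unit $\eta$ and counit $\epsilon$. Then $\Cat(F)$ is left adjoint to $\Cat(R)$, with unit $\Cat(\eta)$ and counit $\Cat(\epsilon)$.
\end{enumerate}
The action on transformations in \ref{E3} is a functor
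\[\Fun^{\mathrm{lax}}(\cV,\cW)\to\Fun^{\mathrm{lax}}(\Cat(\cV),\Cat(\cW)).\]
It comes from the natural strong functors $\Cat(\cW^{[n]})\to\Cat(\cW)^{[n]}$, which exist because a $\cW^{[n]}$-precategory is an $[n]$-diagram of $\cW$-precategories with constant space of objects.

\begin{defn}
A \emph{coalgebra} is a monoidal category $\cV$ with a lax functor $\gamma\colon\cV\to\Cat(\cV)$. A \emph{map of coalgebras} is a lax functor $F$ together with an equivalence $\gamma\circ F\simeq\Cat(F)\circ\gamma$ of lax functors. A \emph{fixed point} is a coalgebra for which $\gamma$ is an equivalence of monoidal categories.
\end{defn}

\subsection{Equivalences and surjections in a fixed point}

Let $\cV$ be a fixed point and $X\in\cV$. The space $\iota X=\Map(\one,X)$ is the space of objects of $\gamma X$. We speak of objects, morphisms and homs $X(x,y)$ of $X$ to mean those of $\gamma X$.

The \emph{$0$-fold hom} of $X$ is $X$, and an \emph{$(n+1)$-fold hom} is a hom of an $n$-fold hom. An \emph{$(n+1)$-cell} of $X$ is a morphism of an $n$-fold hom. Cells always have positive dimension, and sets of cells are taken to be closed under homotopy. Given morphisms $u,v\colon x\to y$ of an iterated hom $Y$, completeness identifies the space of invertible cells $u\to v$ with the space of paths from $u$ to $v$ in $\iota Y(x,y)$.

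The next definition is adapted from \cite[\S1.2]{HLOR}, which builds on \cite{Rice}.

\begin{defn}\label{def:biinv}
A set $B$ of cells of $X$ is a \emph{bi-invertibility set} if for each $a\colon x\to y$ in $B$ there are cells $g,g'\colon y\to x$, and cells
\[c\colon ga\to\id_x\quad\text{and}\quad c'\colon ag'\to\id_y\]
that belong to $B$. An \emph{$\omega$-equivalence} is a member of some bi-invertibility set. The object $X$ is \emph{coinductive} if all its $\omega$-equivalences are invertible.
\end{defn}

Maps in $\cV$ preserve $\omega$-equivalences. A cell of an iterated hom $Y$ of $X$ is an $\omega$-equivalence in $Y$ if and only if it is one in $X$.

\begin{lem}\label{lem:local}
An object is coinductive if and only if all its homs are.
\end{lem}

\begin{proof}
Only the sufficiency for $1$-cells needs an argument. If a $1$-cell $a$ is an $\omega$-equivalence, then its witnesses $c$ and $c'$ are $\omega$-equivalences in homs, hence invertible. So $a$ has a left and a right inverse.
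\end{proof}

\begin{defn}
A class of maps in $\cV$ is a \emph{surjectivity class} if, for each member $F\colon X\to Y$, the map $\pi_0\iota F$ is surjective and each map $X(x,y)\to Y(Fx,Fy)$ is equivalent to a member. An \emph{$\omega$-surjection} is a member of some surjectivity class.

A map is a \emph{cellular equivalence} if it induces equivalences on the spaces of objects of all iterated homs. We say that \emph{cells detect equivalences} in $\cV$ if every cellular equivalence is an equivalence.
\end{defn}

\begin{rmk}\label{rmk:completion}
Let $H$ be an essentially surjective functor of $\cV$-precategories. By \ref{E1}, its completion is essentially surjective, and every map that the completion induces on homs is equivalent to one that $H$ induces on homs. All our surjectivity classes will be recognized in this way.
\end{rmk}

\begin{prop}\label{prop:whitehead}
An $\omega$-surjection $F\colon X\to Y$ with $X$ coinductive is a cellular equivalence.
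\end{prop}

\begin{proof}
Let $B$ be the set of cells of $X$ with invertible image, and let $a\colon x\to y$ be in $B$. By surjectivity there is $g\colon y\to x$ with $Fg\simeq(Fa)^{-1}$. There are then invertible cells $F(ga)\to F(\id_x)$ and $F(ag)\to F(\id_y)$. By surjectivity one dimension higher, they lift up to homotopy to cells $ga\to\id_x$ and $ag\to\id_y$, which lie in $B$. So $B$ is a bi-invertibility set, and $F$ reflects invertibility of cells.

It follows that the map from the space of paths $x\simeq y$ in $\iota X$ to the space of paths $Fx\simeq Fy$ in $\iota Y$ is a base change of
\[\iota X(x,y)\to\iota Y(Fx,Fy).\]
The map $X(x,y)\to Y(Fx,Fy)$ is again an $\omega$-surjection with coinductive source. A map of spaces is $(k+1)$-connective if it is surjective on $\pi_0$ and $k$-connective on path spaces. By induction on $k$, for all such $F$ at once, $\iota F$ is $k$-connective for every $k$. Hence $\iota F$ is an equivalence, and the same applies to all iterated homs.
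\end{proof}

\subsection{The walking $\omega$-equivalence in a fixed point}

Let $\cV$ be a presentable fixed point. The functor $(X,x,y)\mapsto X(x,y)$ on bipointed objects has a left adjoint $\Sigma$, given by the free $\cV$-category on a graph with two vertices. A map $\Sigma^n\emptyset\to X$ specifies an $n$-fold hom $Y$ of $X$, and its extensions to $\Sigma^nA$ form the space $\Map(A,Y)$. In particular, $\cC_n=\Sigma^n\one$ classifies $n$-cells, and cells are attached by pushouts of $\Sigma^n\emptyset\to\cC_n$.

\begin{const}\label{const:E}
Write $f\colon p\to q$ for the generating cell of $\cC_1$. Let $Q$ be obtained from $\cC_1$ by attaching $1$-cells $g,g'\colon q\to p$ and $2$-cells $c\colon gf\to\id_p$ and $c'\colon fg'\to\id_q$.

We define objects $E^{(k)}$ with finite families $T_k$ of $(k+1)$-cells. Set $E^{(0)}=\cC_1$ and $T_0=\{f\}$. Obtain $E^{(k+1)}$ from $E^{(k)}$ by attaching a copy of $\Sigma^kQ$ along each cell $\Sigma^k\cC_1\to E^{(k)}$ of $T_k$, and let $T_{k+1}$ consist of the new copies of $\Sigma^kc$ and $\Sigma^kc'$. The \emph{walking $\omega$-equivalence} is $E=\colim_kE^{(k)}$, and $T$ is the set of cells of $E$ that come from some $T_k$. We say that $E$ is \emph{contractible} if $p\colon\one\to E$ is an equivalence.
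\end{const}

\begin{lem}\label{lem:classify}
A morphism of $Y\in\cV$ is an $\omega$-equivalence if and only if it is the image of $f$ under a map $E\to Y$.
\end{lem}

\begin{proof}
The set $T$ is a bi-invertibility set, which gives one direction. Conversely, let $B$ be a bi-invertibility set in $Y$. By Definition~\ref{def:biinv}, a map $E^{(k)}\to Y$ that sends $T_k$ into $B$ extends to a map $E^{(k+1)}\to Y$ that sends $T_{k+1}$ into $B$. Now pass to the colimit.
\end{proof}

The following is the form that the coherence theorem of \cite{HLOR} takes here. It is the reason for keeping $g$ and $g'$ separate.

\begin{lem}\label{lem:coherence}
Let $\Map^\times(E,Y)\subseteq\Map(E,Y)$ consist of the maps that send $T$ to invertible cells. Evaluation at $p$ is an equivalence $\Map^\times(E,Y)\to\iota Y$.
\end{lem}

\begin{proof}
The source is the limit of the spaces $N_k$ of maps $E^{(k)}\to Y$ that send $T_0,\dots,T_k$ to invertible cells. By completeness, $N_0\to\iota Y$ is an equivalence.

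A fibre of $N_{k+1}\to N_k$ is a product with two factors for each member of $T_k$. Let $a\colon x\to y$ be the image of that member, an invertible morphism of an iterated hom $Y'$. The first factor is the space of pairs $(g,c)$ with $c\colon ga\to\id_x$ invertible. This is the fibre over $\id_x$ of the equivalence
\[-\circ a\colon\iota Y'(y,x)\to\iota Y'(x,x),\]
so it is contractible. The second factor is likewise a fibre of $a\circ-$. Hence all maps in the tower are equivalences.
\end{proof}

\begin{prop}\label{prop:contract}
An object is coinductive if and only if it is local for the maps $\Sigma^np\colon\cC_n\to\Sigma^nE$, $n\geq0$. All objects of $\cV$ are coinductive if and only if $E$ is contractible.
\end{prop}

\begin{proof}
Taking fibres over $\Map(\Sigma^n\emptyset,X)$, we see that $X$ is local if and only if $\Map(E,Y)\to\iota Y$ is an equivalence for every iterated hom $Y$. By Lemma~\ref{lem:coherence}, this says that every map $E\to Y$ sends $T$ to invertible cells. This holds when $X$ is coinductive, and it implies that $X$ is coinductive by Lemma~\ref{lem:classify}. The second statement follows by the Yoneda lemma.
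\end{proof}

\subsection{Inductive and coinductive $(\infty,\infty)$-categories}

Let $\Cat_0$ be the $\infty$-category of spaces and $\Cat_{n+1}=\Cat(\Cat_n)$, with the cartesian monoidal structures. Let $\Ind$ be their limit along the core functors. We recall three standard facts.
\begin{enumerate}[label=(I\arabic*), leftmargin=*]
\item\label{I1} $\Ind$ is a cartesian closed presentable fixed point in which cells detect equivalences; see \cite{Gol}. Enrichment does commute with this limit: the core functors preserve $\Map(\one,-)$, so they do not affect completeness.
\item\label{I2} A cell of the internal hom $\Fun(A,X)$ is invertible if its value at each object of $A$ is invertible. This is the objectwise criterion for enriched functor categories.
\item\label{I3} A strict $\omega$-category that is \emph{gaunt}, meaning that its only strictly invertible cells are identities, defines an object of $\Ind$ with the same cells and compositions. Its cores are gaunt $n$-categories as in \cite{BSP}.
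\end{enumerate}

\begin{defn}
We write $\Coind\subseteq\Ind$ for the full subcategory of coinductive objects.
\end{defn}

\begin{prop}\label{prop:coind}
$\Coind$ is a cartesian closed presentable fixed point. In it, cells detect equivalences, the walking $\omega$-equivalence is contractible, and every $\omega$-surjection is an equivalence.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:contract} it is an accessible reflective subcategory. Evaluation functors preserve $\omega$-equivalences, so \ref{I2} shows that $\Fun(A,X)$ is coinductive when $X$ is. Thus $\Coind$ is cartesian closed. The full subcategory $\Cat(\Coind)$ of $\Cat(\Ind)$ consists of the categories with coinductive homs. By Lemma~\ref{lem:local}, $\gamma$ restricts to an equivalence $\Coind\simeq\Cat(\Coind)$.

Cells in this fixed point are the same as in $\Ind$. The remaining claims therefore follow from \ref{I1} and Propositions~\ref{prop:contract} and~\ref{prop:whitehead}.
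\end{proof}

We can now state the main result.

\begin{thm}\label{thm:terminal}
Let $(\cV,\gamma)$ be a coalgebra.
\begin{enumerate}[leftmargin=*]
\item The space of maps of coalgebras $U\colon\cV\to\Coind$ is contractible.
\item If $\gamma$ is strong, then so is $U$.
\item If moreover $\cV$ is presentable and $\gamma$ preserves colimits, then $U$ preserves colimits.
\end{enumerate}
Hence $\Coind$ is the terminal coalgebra for $\Cat(-)$ on monoidal categories with lax functors, on monoidal categories with strong functors, and on $\mathrm{CAlg}(\mathrm{Pr}^{\mathrm L})$.
\end{thm}

\section{The universal property of the model}\label{sec:universal}

\subsection{The comparison functor}

We fix a coalgebra $(\cV,\gamma)$, and we identify $\Cat(\Coind)$ with $\Coind$.

\begin{const}
Let $\cF=\Fun^{\mathrm{lax}}(\cV,\Coind)$, and consider the endofunctor
\[\Phi\colon\cF\to\cF,\qquad\Phi(F)=\Cat(F)\circ\gamma.\]
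Let $\Fix(\Phi)$ be the full subcategory of the $\infty$-category of $\Phi$-algebras $(F,b\colon\Phi F\to F)$ on those for which $b$ is an equivalence. Its maximal subgroupoid is the space of maps of coalgebras $\cV\to\Coind$.
\end{const}

\begin{lem}\label{lem:sequential}
The $\infty$-category $\cF$ has an initial object and sequential colimits, and $\Phi$ preserves sequential colimits.
\end{lem}

\begin{proof}
If $\cV$ is small, then $\cF$ is the $\infty$-category of commutative algebras for Day convolution \cite[\S2.2.6]{HA}. Its initial object is the unit, which sends $v$ to the space $\Map(\one,v)$. Its sequential colimits are computed pointwise \cite[\S3.2.3]{HA}. Both facts use that $\Coind$ is presentable and cartesian closed. In general, $\cV$ is the filtered union of its small full monoidal subcategories, and restriction between these preserves the initial object and pointwise colimits. So the same descriptions hold for $\cV$.

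Let $F=\colim_nF_n$ and let $C$ be a $\cV$-category. Precategories with a fixed space of objects are algebras over an operad, so among them $F_*C$ is the colimit of the $(F_n)_*C$. The functor sending a precategory to its space of objects is a cartesian fibration, and a sequential colimit in a fibre of a cartesian fibration is a colimit in the total category. Since completion preserves colimits, taking $C=\gamma v$ gives $\Phi(F)(v)\simeq\colim_n\Phi(F_n)(v)$.
\end{proof}

The next lemma is Ad\'amek's construction \cite{Adamek}, which is extended to $\infty$-categories in \cite{Gol}. We include the short argument.

\begin{lem}\label{lem:initial}
The $\infty$-category $\Fix(\Phi)$ has an initial object $U$.
\end{lem}

\begin{proof}
Let $U_0$ be initial in $\cF$ and $U_{n+1}=\Phi U_n$. Applying $\Phi$ repeatedly to the unique map $U_0\to U_1$ gives a sequence, with colimit $U$. By Lemma~\ref{lem:sequential}, the maps $U_n\to\Phi U_n$ induce an equivalence $s\colon U\to\Phi U$.

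Let $(F,b)\in\Fix(\Phi)$. The space of maps $(U,s^{-1})\to(F,b)$ is the space of homotopy fixed points of the self-map $h\mapsto b\circ\Phi(h)\circ s$ of $\Map(U,F)$. Write $\Map(U,F)=\lim_nN_n$, where $N_n=\Map(U_n,F)$ and $r_n\colon N_{n+1}\to N_n$ is restriction. The maps
\[t_n\colon N_n\to N_{n+1},\qquad h\mapsto b\circ\Phi(h),\]
form a map of towers, so that $r_{n+1}t_{n+1}\simeq t_nr_n$. Our self-map is the limit of the $r_nt_n$, and its space of fixed points is the limit of theirs.

The maps $t_nr_n$ and $r_nt_n$ have equivalent spaces of fixed points, since both are the space of pairs $(x,y)$ with paths $t_nx\simeq y$ and $r_ny\simeq x$. As $N_0$ is contractible, induction shows that each $r_nt_n$ has a contractible space of fixed points. So the limit is contractible.
\end{proof}

\begin{lem}\label{lem:groupoid}
Every morphism of $\Fix(\Phi)$ is an equivalence.
\end{lem}

\begin{proof}
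A morphism $\eta\colon F\to F'$ of $\Fix(\Phi)$ is equivalent to $\Phi(\eta)$ as an arrow of $\cF$. So $\eta_v$ is equivalent to the completion of a functor $F_*\gamma v\to F'_*\gamma v$. This functor is the identity on objects, and on homs it is given by the maps $\eta_w$ with $w=(\gamma v)(x,y)$. By Remark~\ref{rmk:completion}, the components of $\eta$ form a surjectivity class. They are equivalences by Proposition~\ref{prop:coind}.
\end{proof}

\subsection{Tensor products and colimits}

\begin{lem}\label{lem:strong}
If $\gamma$ is strong, then $U$ is strong.
\end{lem}

\begin{proof}
Let $\mu_{v,w}\colon Uv\times Uw\to U(v\otimes w)$ be the structure map. We have $U\simeq\Cat(U)\circ\gamma$ as lax functors, and $\gamma$ is strong. By \ref{E2}, $\mu_{v,w}$ is therefore equivalent to the completion of
\[U_*\gamma v\boxtimes U_*\gamma w\to U_*(\gamma v\boxtimes\gamma w).\]
This functor is the identity on objects, and on homs it is given by maps of the form $\mu_{v',w'}$. So the maps $\mu_{v,w}$ form a surjectivity class.

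Similarly, the structure map $\one\to U\one$ is the completion of a functor between precategories with one object, whose effect on homs is the map $\one\to U\one$ itself. So this map forms a surjectivity class on its own. We conclude by Proposition~\ref{prop:coind}.
\end{proof}

\begin{lem}\label{lem:colimits}
If $\cV$ is presentable and $\gamma$ is strong and preserves colimits, then $U$ preserves colimits.
\end{lem}

\begin{proof}
For a small diagram $d$ in $\cV$, let $\theta_d\colon\colim Ud\to U(\colim d)$ be the comparison map. By Proposition~\ref{prop:coind}, it suffices to show that these maps form a surjectivity class.

Fix $d$. Since $U\simeq\Cat(U)\circ\gamma$ and $\gamma$ preserves colimits, $\theta_d$ is equivalent to the comparison map for the functor $\Cat(U)$ and the diagram $\gamma d$. Choose a small full monoidal subcategory $\cV_0\subseteq\cV$ that contains all hom-objects of all terms of $\gamma d$. Then $\gamma d$ is a diagram in the full subcategory $\Cat(\cV_0)$ of $\Cat(\cV)$. Let $\cP$ be the $\infty$-category of presheaves on $\cV_0$ with Day convolution, and let $y\colon\cV_0\to\cP$ be the Yoneda embedding.

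Let $\cG$ be the $\infty$-category of triples $(X\in\Coind,\ v\in\cV,\ X\to Uv)$. It is monoidal by Lemma~\ref{lem:strong}. It has small colimits, computed on $X$ and $v$ separately, and its tensor product preserves them in each variable. By the universal property of Day convolution \cite[\S4.8.1]{HA}, the strong functor $v\mapsto(Uv,v,\id)$ on $\cV_0$ extends to a strong colimit-preserving functor $\cP\to\cG$. This amounts to strong colimit-preserving functors and a monoidal transformation
\[\widetilde U\colon\cP\to\Coind,\qquad J\colon\cP\to\cV,\qquad\vartheta\colon\widetilde U\to UJ,\]
where $Jy$ is the inclusion and $\vartheta y$ is an equivalence. Every presheaf is a small colimit of representables, so every component of $\vartheta$ has the form $\theta_{d'}$.

Let $C$ be the colimit of $\Cat(y)\gamma d$ in $\Cat(\cP)$. By \ref{E4}, $\Cat(\widetilde U)$ and $\Cat(J)$ preserve this colimit. The transformation $\Cat(\vartheta)$ is an equivalence on each term of the diagram. Hence
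\[\Cat(\vartheta)_C\colon\Cat(\widetilde U)(C)\to\Cat(U)(\Cat(J)(C))\]
is the comparison map for $\Cat(U)$ and $\gamma d$, and so is equivalent to $\theta_d$. By \ref{E3} and Remark~\ref{rmk:completion}, it is essentially surjective, and on homs it is given by components of $\vartheta$. These have the form $\theta_{d'}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
By Lemmas~\ref{lem:initial} and~\ref{lem:groupoid}, $\Fix(\Phi)$ is an $\infty$-groupoid with an initial object. It is thus contractible, which proves (1). Parts (2) and (3) are Lemmas~\ref{lem:strong} and~\ref{lem:colimits}. Being strong and preserving colimits are properties of a lax functor. So in each of the three settings the space of maps of coalgebras is a non-empty union of components of a contractible space.
\end{proof}

\subsection{The unicity theorem}

\begin{thm}\label{thm:unicity}
Let $\cV$ be a presentable fixed point. Then $U\colon\cV\to\Coind$ has a fully faithful right adjoint, and it is the localization of $\cV$ at the $\omega$-surjections. The following are equivalent:
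\begin{enumerate}[leftmargin=*]
\item $U$ is an equivalence.
\item Cells detect equivalences in $\cV$, and its walking $\omega$-equivalence is contractible.
\item Every $\omega$-surjection in $\cV$ is an equivalence.
\end{enumerate}
When they hold, the space of equivalences of fixed points $\cV\simeq\Coind$ is contractible.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:terminal}, $U$ is strong and has a right adjoint $R$, with unit $\eta$ and counit $\epsilon$. The two fixed point structures identify $U$ with $\Cat(U)$. By \ref{E4} and the uniqueness of adjoints, they identify $\eta_v$ with $\Cat(\eta)_{\gamma v}$, and $\epsilon_X$ with $\Cat(\epsilon)_{\gamma X}$. By Remark~\ref{rmk:completion}, the components of $\eta$ form a surjectivity class in $\cV$, and those of $\epsilon$ form one in $\Coind$. So $\epsilon$ is an equivalence by Proposition~\ref{prop:coind}, and $R$ is fully faithful.

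The same remark and the equivalence $U\simeq\Cat(U)\circ\gamma$ show that $U$ sends surjectivity classes to surjectivity classes. Hence $U$ inverts all $\omega$-surjections. As it is a reflective localization whose unit maps are $\omega$-surjections, it is the localization at them. This also shows that (3) implies (1).

Proposition~\ref{prop:coind} shows that (1) implies (2). If (2) holds, then every object is coinductive by Proposition~\ref{prop:contract}, and (3) follows from Proposition~\ref{prop:whitehead}. The last claim follows from Theorem~\ref{thm:terminal}(1).
\end{proof}

\section{The other candidates}\label{sec:others}

\subsection{Weighted $\omega$-categories}

Henry and Loubaton \cite{HL} separate the strict analogues of $\Coind$ and $\Loc$. We need examples that detect the difference at every ordinal stage, and we give them explicitly.

\begin{const}
Let $\alpha$ be an ordinal. A \emph{weight} is an ordinal less than $\alpha$, or the symbol $\infty$, which is larger than all of these. An \emph{$n$-table} is a family $(a_j^-,a_j^+)_{j\geq1}$ of weights with $a_j^\pm=\infty$ for $j>n$, and with $a_n^-=a_n^+$ if $n>0$.

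The boundary $d_k^\pm a$ keeps the entries below level $k$, has $a_k^\pm$ in both places at level $k$, and has $\infty$ above level $k$. When $d_k^+a=d_k^-b$, the composite $b*_ka$ has the common entries below level $k$, the entries $(a_k^-,b_k^+)$ at level $k$, and the entries $\min(a_j^\pm,b_j^\pm)$ at each level $j>k$. The axioms of a strict $\omega$-category hold level by level, since $\min$ is associative and commutative with unit $\infty$.

We let $M_\alpha$ consist of the tables that satisfy, for all $j\geq1$,
\begin{equation}\label{eq:descent}
a_j^-\neq a_j^+\quad\Longrightarrow\quad a_{j+1}^-,\,a_{j+1}^+<\min(a_j^-,a_j^+).\tag{$\ast$}
\end{equation}
The \emph{weight} of an $n$-cell $a$, for $n>0$, is $w(a)=a_n^-=a_n^+$.
\end{const}

\begin{lem}\label{lem:M}
$M_\alpha$ is a gaunt $\omega$-category with one object, and it is coinductive.
\end{lem}

\begin{proof}
Condition \eqref{eq:descent} passes to boundaries, and it holds for $b*_ka$ at the levels $j<k$.

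At level $k$, write $x=a_k^-$, $y=a_k^+=b_k^-$ and $z=b_k^+$, and suppose that $x<z$. If $y\neq x$, then $a_{k+1}^\pm<x$. If $y=x$, then $y\neq z$ and $b_{k+1}^\pm<x$. In both cases \eqref{eq:descent} holds for the composite, and the case $z<x$ is symmetric.

At a level $j>k$, suppose that the two entries of the composite differ. By symmetry, assume that $a_j^-$ is least among $a_j^\pm,b_j^\pm$. Then $a_j^+>a_j^-$, so $a_{j+1}^\pm<a_j^-$, and \eqref{eq:descent} follows. Thus $M_\alpha$ is an $\omega$-category.

A cell is determined by its source, target and weight. There is a cell $x\to x$ of each weight, and the one of weight $\infty$ is the identity. For parallel cells $x\neq y$, there is a cell $x\to y$ of weight $\beta$ exactly when $\beta<\min(w(x),w(y))$. Since $w(ga)=\min(w(g),w(a))$, only identities are strictly invertible.

Suppose that a bi-invertibility set contains a non-identity cell, and choose one, $a\colon x\to y$, of least weight. Then $w(ga)\leq w(a)<\infty$, so $ga\neq\id_x$. The witness $c\colon ga\to\id_x$ thus has weight less than $w(a)$, which is a contradiction.
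\end{proof}

Let $\pi\colon\Coind\to\cW$ be a strong functor, and put $\pi^+=\Cat(\pi)\circ\gamma$. A cell of $M_\alpha$ is a morphism of an iterated hom $Y$. We say that $\pi$ \emph{inverts} the cell if it becomes invertible in the $\cW$-precategory $\pi_*\gamma Y$.

\begin{lem}\label{lem:step}
Let $\beta<\alpha$. If $\pi$ inverts all cells of $M_\alpha$ of weight at least $\beta$, then $\pi^+$ inverts all cells of weight at least $\beta+1$.
\end{lem}

\begin{proof}
Let $a\colon x\to y$ be a morphism of $Y$ with $w(a)>\beta$. There is a cell $g\colon y\to x$ of the same weight, and a cell $c\colon ga\to\id_x$ of weight $\beta$. By hypothesis, $c$ is invertible in $\pi_*\gamma Y(x,x)$. So $ga$ and $\id_x$ define homotopic maps from $\one$ to its completion $\pi^+(Y(x,x))$. This says that $ga\simeq\id_x$ in $\pi^+_*\gamma Y$. In the same way $ag\simeq\id_y$.
\end{proof}

\subsection{The localization tower and the terminal sequence}

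The inclusion $\Cat_k\subseteq\Ind$ has a left adjoint $L_k$. It preserves finite products by \ref{I2}, and $L_{k+1}\simeq\Cat(L_k)\circ\gamma$ by \ref{E4}. The $\infty$-category $\Loc$ is the limit of the $\Cat_k$ along these left adjoints. Its projections induce the canonical functor
\[\Cat(\Loc)\to\lim_k\Cat(\Cat_k)\simeq\Loc.\]
The following proof is independent of Section~\ref{sec:universal}.

\begin{thm}\label{thm:loc}
The canonical functor $\Cat(\Loc)\to\Loc$ is not conservative.
\end{thm}

\begin{proof}
Let $Z$ be the unique hom of $M_\omega$. Its objects are the weights $0,1,2,\dots,\infty$. Let $Z'\subseteq Z$ be the full subcategory on the finite ones. The $L_k$ assemble into a strong functor $L\colon\Ind\to\Loc$, and we consider
\[i\colon\Cat(L)(\gamma Z')\to\Cat(L)(\gamma Z).\]
Its image in $\Cat(\Cat_k)$ is the completion of the fully faithful functor
\[(L_k)_*\gamma Z'\to(L_k)_*\gamma Z.\]

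The functor $L_0$ inverts every cell $a$ of weight at least $1$, since the cells $ga\to\id$ and $ag\to\id$ of weight $0$ become paths. By Lemma~\ref{lem:step}, $L_k$ inverts the cells of weight at least $k+1$. In $Z$ there is a morphism of weight $k+1$ from the object $k+2$ to the object $\infty$. So the displayed functor is essentially surjective for every $k$, and the image of $i$ in $\Loc$ is an equivalence.

Suppose that $i$ is essentially surjective. Then there is a finite $n$ such that the objects $n$ and $\infty$ are equivalent in $L_{k+1}Z$ for all $k$. Put $m=n+2$. Given a table, replace each entry $a_j^\pm\geq m-j$ by $\infty$. This commutes with boundaries and composition. It also preserves \eqref{eq:descent}: if the new entries at level $j$ differ, then their minimum is unchanged and less than $m-j$, so the entries at level $j+1$ are less than $m-j-1$ and are unchanged too.

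We obtain an endofunctor of $M_\omega$ whose image has only identities in dimensions at least $m$. On homs it gives a map from $Z$ to a gaunt $m$-category, under which $n$ and $\infty$ remain distinct. This map factors through $L_mZ$, which is a contradiction. Hence $i$ is not an equivalence.
\end{proof}

\begin{rmk}
For a fixed space of objects, forming precategories does commute with limits. The failure comes from completion: each stage of the tower identifies $\infty$ with some finite object, but no finite object works for all stages.
\end{rmk}

One could hope to repair this by iterating further. The \emph{terminal sequence} of enrichment is the tower of monoidal categories and strong functors with $\cT_0=*$, $\cT_{\beta+1}=\Cat(\cT_\beta)$, and $\cT_\lambda=\lim_{\beta<\lambda}\cT_\beta$ at limit ordinals. As for any coalgebra, there is a cone $\pi_\beta\colon\Coind\to\cT_\beta$ with $\pi_{\beta+1}\simeq\pi_\beta^+$.

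\begin{thm}\label{thm:noconv}
There is no small ordinal $\alpha$ for which $\cT_{\alpha+1}\to\cT_\alpha$ is an equivalence.
\end{thm}

\begin{proof}
We show by induction on $\beta\leq\alpha$ that $\pi_\beta$ inverts the cells of $M_{\alpha+1}$ of weight at least $\beta$. This is trivial for $\beta=0$, and the successor step is Lemma~\ref{lem:step}. At a limit ordinal $\lambda$, recall that a morphism is invertible when composition with it gives equivalences on hom-objects. The projections $\cT_\lambda\to\cT_\beta$ are jointly conservative, so they detect this.

Suppose that $\cT_{\alpha+1}\to\cT_\alpha$ is an equivalence. Its inverse makes $\cT_\alpha$ a coalgebra and $\pi_\alpha$ a map of coalgebras. By Theorem~\ref{thm:terminal}, there is a strong functor $U\colon\cT_\alpha\to\Coind$ with $U\pi_\alpha\simeq\id$. So the $1$-cell of weight $\alpha$, which $\pi_\alpha$ inverts, is already invertible in $M_{\alpha+1}$. This contradicts Lemma~\ref{lem:M}.
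\end{proof}

\subsection{A proper class of fixed points}

We now run Construction~\ref{const:E} with a larger building block than $Q$.

\begin{defn}
Let $\kappa$ be a small cardinal and $X$ an object of a fixed point. A cell $e\colon x\to x$ is \emph{$\kappa$-negligible} if there are $z$ and cells $u_i\colon x\to z$ and $v_i\colon z\to x$, for $i<\kappa$, such that
\[v_iu_i\simeq\id_x\qquad\text{and}\qquad v_iu_j\simeq e\quad\text{for }i\neq j.\]
A bi-invertibility set is \emph{$\kappa$-tight} if the data in Definition~\ref{def:biinv} can always be chosen with $ga$ and $ag'$ both $\kappa$-negligible. A cell is \emph{$\kappa$-tight} if it belongs to such a set. We write $\cD_\kappa\subseteq\Ind$ for the full subcategory of objects in which all $\kappa$-tight cells are invertible.
\end{defn}

\begin{lem}\label{lem:Dkappa}
Each $\cD_\kappa$ is a cartesian closed presentable fixed point. They form an increasing chain that starts at $\cD_0=\Coind$ and has union $\Ind$.
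\end{lem}

\begin{proof}
Let $Q_\kappa$ be obtained from $Q$ by freely adjoining the objects, morphisms and homotopies that make $gf$ and $fg'$ $\kappa$-negligible. Let $E_\kappa$ be built from $Q_\kappa$ as $E$ is built from $Q$. The proof of Lemma~\ref{lem:classify} shows that the $\kappa$-tight morphisms of $Y$ are the images of $f$ under maps $E_\kappa\to Y$. So $\cD_\kappa$ consists of the objects that are local for the maps
\[\Sigma^nE_\kappa\to\Sigma^n(E_\kappa\amalg_{\cC_1}\cC_0),\qquad n\geq0,\]
where the pushout collapses $f$. In particular, it is presentable.

Maps preserve $\kappa$-tight cells, and the witnesses $c,c'$ of a $\kappa$-tight cell can be chosen $\kappa$-tight. So the proofs of Lemma~\ref{lem:local} and Proposition~\ref{prop:coind} show that $\cD_\kappa$ is a cartesian closed fixed point.

Being $\kappa$-negligible is no condition for $\kappa=0$, and it becomes stronger as $\kappa$ grows. Finally, given $X$, let $\kappa$ exceed the number of homotopy classes of cells of $X$ with any fixed source and target. If $e$ is $\kappa$-negligible, then $u_i\simeq u_j$ for some $i\neq j$, so $e\simeq v_iu_j\simeq v_iu_i\simeq\id$. Hence every $\kappa$-tight cell of $X$ is invertible.
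\end{proof}

The next example is in the spirit of Cheng's theorem \cite{Cheng} that having all duals forces all cells to be $\omega$-equivalences.

\begin{lem}\label{lem:spans}
For every infinite cardinal $\kappa$, we have $\cD_\kappa\neq\Ind$.
\end{lem}

\begin{proof}
For an $\infty$-category $\mathcal A$ with finite limits, Haugseng \cite{Haugseng} constructs $(\infty,n)$-categories $\Span_n(\mathcal A)$ of iterated spans. The core of $\Span_{n+1}(\mathcal A)$ is $\Span_n(\mathcal A)$, and its hom from $A$ to $B$ is $\Span_n(\mathcal A_{/A\times B})$. Take for $\mathcal A$ the category of sets of cardinality at most $\kappa$. We obtain an object $W\in\Ind$. The objects and morphisms of each iterated hom of $W$ are the objects and spans of a slice $\mathcal A_{/S}$.

For $A\in\mathcal A_{/S}$, the empty span from $A$ to $A$ is $\kappa$-negligible. Indeed, let $u_i$ be the span $A\leftarrow A\to A\times\kappa$ given by the identity and the $i$-th inclusion, and let $v_i$ be its reverse. Then $v_iu_i$ is the identity, and $v_iu_j$ is empty for $i\neq j$.

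For any cell $a$, we can choose $g$, $g'$, $c$ and $c'$ to be empty spans, and then $ga$ and $ag'$ are empty. So the set of all cells of $W$ is a $\kappa$-tight bi-invertibility set. The empty span from a point to itself is not invertible, so $W\notin\cD_\kappa$.
\end{proof}

\begin{thm}\label{thm:many}
Among the fixed points $\Coind\subseteq\cD_\kappa\subseteq\Ind$ there is a proper class whose underlying $\infty$-categories are pairwise inequivalent. Cells detect equivalences in all of them.
\end{thm}

\begin{proof}
Let $\lambda$ be an infinite cardinal. The property that all $\lambda$-tight cells of all objects are invertible is invariant under equivalence of fixed points. It holds in $\cD_\lambda$. By Lemmas~\ref{lem:spans} and~\ref{lem:Dkappa}, it fails in $\cD_\kappa$ for all sufficiently large $\kappa$. So the $\cD_\kappa$ represent a proper class of inequivalent fixed points.

On the other hand, a cartesian closed presentable $\infty$-category $\cD$ carries only a small set of cartesian fixed point structures, up to equivalence. Indeed, if $\cD$ is $\mu$-accessible, then an equivalence $\cD\to\Cat(\cD)$ is determined by its restriction to the essentially small subcategories of $\mu$-compact objects. Hence the underlying $\infty$-categories also fall into a proper class of equivalence types. The last claim follows from \ref{I1}.
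\end{proof}

\end{document}
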